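\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}

\begin{document}

\begin{center}
{\Large\bf A resurgence analysis for polynomial potentials:\\[1mm]
where a Dunne--\"Unsal relation can exist}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.7cm

\centerline{\bf Abstract}\vskip 0.2cm
\noindent In this work we find all polynomial potentials whose perturbative and one-instanton sectors are related by an algebraic differential equation in the energy and the coupling, of any order and any degree. Up to affine changes they are the Chebyshev polynomials of degree $3$, $4$ and $6$, for which the Dunne--\"Unsal relation holds. In particular, no such equation exists for the anharmonic oscillators of degree five or more. If further monomials with variable coefficients are added to these oscillators, a relation appears exactly when all couplings, or all even couplings of an even potential, are present. We give it in closed form. For odd oscillators we also show that no period can be eliminated from the known higher genus relations.

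\section{Introduction}

The Rayleigh--Schr\"odinger series of an unstable level is real term by term, while the level has an exponentially small width. The width carries a series of its own, which describes the fluctuations around the instanton and is much harder to compute. We study the relation between the two series for
\begin{equation}\label{H}
\mathbb H(g)=-\frac12\frac{\partial^2}{\partial q^2}+\frac1g V(\sqrt g\,q),\qquad V(x)=\frac12x^2+v_3x^3+\dots+v_dx^d ,
\end{equation}
where $d\ge3$, $v_d\neq0$, and the coefficients may be complex.

The quantization conditions of Zinn-Justin et al.\ \cite{JSZ} encode both series in two functions. The perturbative function $B(E,g)$ gives the perturbative levels through $B=N+\frac12$. The instanton function $A(E,g)=S/g+\dots$ is the regular part of the all-orders WKB period $\Pi_\beta$ along a cycle $\beta$ around the barrier,
\begin{equation}\label{defA}
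\Pi_\beta=A+\ln\frac{\Gamma(\frac12+B)}{\sqrt{2\pi}}+B\ln g .
\end{equation}
Here $\ln\Gamma$ stands for its Stirling series, and our $A$ differs from that of \cite{JSZ} by a constant multiple of $B$. If $V$ has further multiple zeros, they contribute further singular terms, and we then work with $\Pi_\beta$ itself.

The cubic and quartic oscillators obey the relation of \'Alvarez and Casares \cite{AC} and of Dunne and \"Unsal \cite{DU},
\begin{equation}\label{DU}
\frac{\partial E}{\partial B}=-\frac{g^2}{S}\frac{\partial\Pi_\beta}{\partial g}
=-\frac gS\Big(B+g\frac{\partial A}{\partial g}\Big),
\end{equation}
with $B$ and $g$ as independent variables. Gahramanov and Tezgin \cite{GT} used it to obtain the fluctuation factor $F\propto e^{-A+S/g}\,\partial E/\partial B$ from perturbative data. They had found that \eqref{DU} fails for the oscillators of degree $5$ to $8$ \cite{GT0}, and they raised the question of a generalization. Ba\c sar, Dunne and \"Unsal \cite{BDU} singled out three Chebyshev polynomials for which \eqref{DU} holds.

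Several generalizations have been found since, and they bring in additional data. Some differentiate with respect to a deformation of the potential \cite{CKT,Ko}. Others come from the Riemann bilinear identity and contain all periods of the curve \cite{SV,TU}, or keep several perturbative periods fixed while additional couplings vary \cite{KKK}; see also \cite{Ga,CT,DTU}. These works leave open whether the additional data are needed. The failure of \eqref{DU} does not exclude some nonlinear equation of high order between $A$ and $B$ alone.

In this work we settle this question. We call a set of series \emph{differentially dependent} if a nonzero polynomial in the independent variables, the series and finitely many of their partial derivatives vanishes to all orders in $g$. A \emph{tunnelling cycle} is a cycle whose period contains $\ln\Gamma(\frac12+B)$. Section 2 gives the precise definition, which includes the cycle around any real barrier next to the well.

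\begin{theorem}\label{T1}
For every potential \eqref{H} and every tunnelling cycle $\beta$ the following are equivalent.
\begin{itemize}
\item[(a)] $B$ and $\Pi_\beta$ are differentially dependent as functions of $E$ and $g$.
\item[(b)] The Dunne--\"Unsal relation $\partial E/\partial B=-(g^2/S)\,\partial\Pi_\beta/\partial g$ holds.
\item[(c)] For some $x_0$, and with $y=x-x_0$, the potential is a cubic, an even quartic in $y$, or of the form $v_6\,y^2(y^2-b)^2+\mathrm{const}$.
\end{itemize}
\end{theorem}

Up to affine changes of $x$ and $V$, the potentials in (c) are the Chebyshev polynomials of degree $3$, $4$ and $6$. No genericity is assumed. For $V=\frac12x^2\pm x^d$ with $d\ge5$, the theorem says that no algebraic differential equation relates $E(B,g)$ to $A(B,g)$, or to the fluctuation factor. The next two results say how much has to be added.

\begin{theorem}\label{T2}
Let $I\subset\{3,\dots,d-1\}$ and $V=\frac12x^2+\sum_{k\in I}v_kx^k-x^d$ with small $v_k$. Then $B$ and $A$ are differentially dependent as functions of $E$, $g$ and the $v_k$, $k\in I$, if and only if $I=\{3,\dots,d-1\}$, or $d$ is even and $I=\{4,6,\dots,d-2\}$.
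\end{theorem}

\begin{theorem}\label{T3}
Let $d$ be odd and let $V$ have $d-1$ distinct critical values, as $\frac12x^2\pm x^d$ does. Then the periods along any $d-2$ linearly independent cycles are differentially independent as functions of $E$ and $g$.
\end{theorem}

Thus an oscillator of degree $d$ needs $d-3$ extra monomials if $d$ is odd and $d/2-2$ if $d$ is even. These numbers vanish precisely in the two cases treated in \cite{GT}. By Theorem \ref{T3}, the bilinear relations among the $d-1$ periods of an odd oscillator \cite{SV,TU} cannot be reduced to fewer periods.

The new content of this paper lies in the non-existence statements. The implication (c)$\Rightarrow$(b) is known \cite{AC,DU,BDU}. We recover it, together with the existence half of Theorem \ref{T2}, from a single identity, \eqref{witt} below. The problem of relating one instanton period to its perturbative partner alone is also taken up in \cite{CT}. We have not seen the full text of that work and claim no priority for \eqref{witt}.

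\section{Quantum periods}

In this section we fix the notation and collect the local and global properties of the periods.

\subsection{Perturbative and instanton functions}
With $x=\sqrt g\,q$ and $u=gE$, the Schr\"odinger equation reads $g^2\phi''=Q\phi$, where $Q=2(V-u)$. The function $s=-g\phi'/\phi$ solves
\begin{equation}\label{ric}
gs'-s^2+Q=0 .
\end{equation}
We expand in $g$ at fixed $u$ and denote the even part of $s$ by $p=\sum_ng^{2n}p_n$, with $p_0=\sqrt Q$. The odd part is $gp'/(2p)$, and $R=1/p$ satisfies
\begin{equation}\label{R}
2QR^2-\frac{g^2}{2}\big(2RR''-R'^2\big)=2 .
\end{equation}
Each $p_n$ is a linear combination of terms
\begin{equation}\label{pn}
Q^{(j_1)}\cdots Q^{(j_k)}\,Q^{\frac12-n-k},\qquad j_1+\dots+j_k=2n .
\end{equation}
Let $L$ be the first homology, with complex coefficients, of the affine curve of $\sqrt Q$. It has dimension $d-1$ and carries the intersection form $\ip{\,}{}$. For $\gamma\in L$ we put
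\begin{equation}
\Pi_\gamma=\frac1g\oint_\gamma p\,dx=\frac{\pi_\gamma(u)}{g}+O(g).
\end{equation}

Around each double zero $x_j$ of $V$ take a small counterclockwise circle $\alpha_j$ on one of the two sheets, and set $B_j=-\Pi_{\alpha_j}/(2\pi i)$. Then
\begin{equation}
gB_j=\kappa_ju+O(u^2,g^2),\qquad \kappa_j^{-2}=V''(x_j),
\end{equation}
is a power series in $u$ and $g^2$. A change of sheet reverses the signs of $\alpha_j$ and $B_j$. At the origin we take $\kappa=1$ and write $\alpha$ and $B$. Elsewhere we choose the sheets so that $B_j=-B$ never occurs, and we define
\begin{equation}
\ta=\sum_{j:\,B_j=B}\alpha_j .
\end{equation}
The period $\Pi_{\ta}$ is a nonzero multiple of $B$. We call $\beta$ a tunnelling cycle if $\ip\beta\ta\ne0$. For a real barrier next to the origin this number is $1$, or $2$ if the barrier leads to a second well with the same perturbative function.

\subsection{The bottom of the well}
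The divergent part of the Stirling series is the odd series
\begin{equation}
G(t)=\sum_{n\ge1}\frac{\mathsf B_{2n}(\frac12)}{2n(2n-1)}\,t^{1-2n}\ \sim\ \ln\frac{\Gamma(\frac12+t)}{\sqrt{2\pi}}-t\ln t+t ,
\end{equation}
where the $\mathsf B_{2n}$ are Bernoulli polynomials. We need to know that everything else in a period is less singular at $u=0$.

Let $\mathcal R$ consist of the Laurent series $\sum_ag^ar_a(u)$ with two properties. Each $r_a$ is a polynomial in $\ln u$ whose coefficients are convergent Puiseux series. Moreover $r_a=O(|u|^{-5a/6-C})$ as $u\to0$ in a sector, with an exponent $C$ independent of $a$. Then $\mathcal R$ is an integral domain, closed under $\partial_u$ and $\partial_g$. We give the monomial $g^au^b(\ln u)^k$ the degree $a+b$. In an element of $\mathcal R$ this degree is at least $a/6-C$, so \emph{only finitely many monomials have degree below a given bound}.

\begin{lemma}\label{gap}
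For every $\gamma\in L$ we have $\Pi_\gamma=\sum_j\ip\gamma{\alpha_j}\,G(B_j)+\rho_\gamma$ with $\rho_\gamma\in\mathcal R$.
\end{lemma}

\begin{proof}
Periods of algebraic forms have expansions of the required type \cite{AGV}, so only the bound has to be checked. Remove small fixed discs around the multiple zeros of $V$. The parts of $\gamma$ outside the discs contribute coefficients that are holomorphic at $u=0$.

At a double zero we use two known results \cite{AKT,Ta}. First, there are series $z=\sum g^{2n}z_n$ and $a=\sum g^{2n}a_n$ with $z_0'\neq0$ such that $p\,dx=p_W\,dz$, where $p_W$ belongs to the Weber potential $Q_W=z^2-2a$. The $z_n$ are holomorphic in $(x,\sqrt u)$ near $(x_j,0)$, and the $a_n$ are independent of $x$. Integration along $\alpha_j$ gives $a=gB_j$. Second, consider a path that comes from infinity on the sheet $p_W\sim-z$, circles a turning point and returns on the other sheet. The integral of $p_W-\sqrt{Q_W}$ along it is $g\,G(a/g)$.

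If this path begins and ends at a finite point instead, the integral of $p_W$ is therefore $a\ln a+g\,G(a/g)$ plus a series with coefficients holomorphic at $a=0$. The term $a\ln a$ comes from the elementary integral of $\sqrt{Q_W}$. The cycle $\gamma$ makes $\ip\gamma{\alpha_j}$ such passages, counted with sign. Hence the disc contributes
\[
\ip\gamma{\alpha_j}\big[B_j\ln(gB_j)+G(B_j)\big]
\]
plus a series with bounded coefficients. The coefficient of $g^{2n}$ in $\ln(gB_j)$ is $O(|u|^{-n})$ for $n\geq1$, so $B_j\ln(gB_j)\in\mathcal R$.

At a zero $x_*$ of order $\mu\ge3$ we take paths that are fixed in the variable $(x-x_*)/u^{1/\mu}$ and extend them radially to the boundary of the disc. Put $\varrho=\max(|x-x_*|,|u|^{1/\mu})$. On these paths $|Q|\ge\mathrm{const}\cdot\varrho^\mu$ and $Q^{(k)}=O(\varrho^{\mu-k})$. By \eqref{pn}, $p_n=O(\varrho^{-n(\mu+2)})=O(|u|^{-5n/3})$, which is the required bound.
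\end{proof}

Suppose that the origin is the only multiple zero. Then the coefficients of $\rho_\gamma-\ip\gamma\alpha B\ln(gB)$ are bounded. They are single valued by the Picard--Lefschetz formula, and hence holomorphic at $u=0$, jointly in $u$ and the couplings. For $\ip\beta\alpha=1$ this gives the regular function $A$ of \eqref{defA}.

The difference $w=\Pi_\beta-A$ satisfies $\partial_uB\,\partial_gw-\partial_gB\,\partial_uw=B\,\partial_uB/g$. It is thus differentially algebraic over the differential field generated by $u$, $g$ and $B$. Such an extension does not change the differential transcendence degree \cite[Ch.~II]{Kol}. So the pair $(B,A)$ is dependent if and only if $(B,\Pi_\beta)$ is, and the same applies to $(B,F)$. By the chain rule it also makes no difference whether the variables are $(u,g)$, $(E,g)$ or $(B,g)$.

\subsection{Monodromy}
For a critical value $c$ of $V$, let $L_c\subset L$ be the span of the cycles that vanish at $u=c$, and let $T_c$ be the monodromy around $c$. We put $L_\infty=L$ and $T=T_\infty$. We use the following standard facts on $A_k$ singularities \cite{AGV}.
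\begin{itemize}
\item For finite $c$, the $L_c$ together span $L$ and the $T_c$ generate the monodromy group. The operator $T$ is the monodromy of $V=x^d$ and has finite order.
\item Each $L_c$, including $L_\infty$, has a basis of integer cycles $\delta_1,\delta_2,\dots$ in which only neighbours can intersect, with $\ip{\delta_k}{\delta_{k+1}}\in\{0,\pm1\}$. The operator $T_c$ is obtained by applying in turn the maps $\gamma\mapsto\gamma+\epsilon\ip\gamma{\delta_k}\delta_k$, with a fixed sign $\epsilon$.
\item Modulo $2$, integer cycles correspond to even sets of turning points, and the monodromy permutes these points.
\item The radical of the intersection form is zero for odd $d$. For even $d$ it is spanned by a loop $\nu$ around infinity.
\end{itemize}
By \eqref{pn}, $\Pi_\nu=r/g$, where $r$ does not depend on $u$. We call $r$ the residue.

Write $T_c\gamma-\gamma=\sum b_k\delta_k$. The second fact gives $\epsilon\ip\gamma{\delta_k}=b_k+\eta_kb_{k-1}$ with $\eta_k\in\{0,\pm1\}$. So the vector $(b_k)$ is an invertible linear function of $(\ip\gamma{\delta_k})$, and $\epsilon\ip\gamma{T_c\gamma}=\sum b_k(b_k+\eta_kb_{k-1})$ is positive definite in the $b_k$. Therefore, for real $\gamma$,
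\begin{equation}\label{pos}
\ip\gamma{T_c\gamma}=0\quad\Longrightarrow\quad\gamma\perp L_c\ \text{ and }\ T_c\gamma=\gamma .
\end{equation}

Let $M\subset L$ be the span of the monodromy orbit of $\ta$. It is defined over $\mathbb Q$.

\begin{lemma}\label{orbit}
The radical of $M$ is contained in that of $L$, and $\ip\ta{T\ta}\ne0$. Any two cycles in the orbit of $\ta$ are joined by a chain in the orbit whose consecutive members have nonzero intersection number.
\end{lemma}

\begin{proof}
A real $\gamma$ in the radical of $M$ has $\ip\gamma{T\gamma}=0$, so $\gamma\perp L$ by \eqref{pos}. The cycle $\ta$ is not in the radical of $L$, since its period depends on $u$. This gives the second claim. Finally, by \eqref{pos} each generator $T_c$ either fixes a cycle of the orbit or sends it to a cycle that intersects it.
\end{proof}

If $V$ is even about a point, the reflection that preserves $\sqrt Q$ splits $L$ into monodromy invariant eigenspaces $L^+\oplus L^-$. It reverses the sign of $p\,dx$, so minus the reflection permutes the summands of $\ta$, and $M\subset L^-$. The space $L^-$ is dual to the forms $y^{2k}dy/\sqrt Q$ with $2k\le d-2$, and has dimension $d/2$. It contains $\nu$ if $d\equiv2\pmod4$, because the reflection then exchanges the two points at infinity. Otherwise $\nu\in L^+$.

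\section{Differential relations}

In this section we show that the differential equations satisfied by the periods have so many symmetries that they can exist only when there are enough independent variables. The guiding idea, that Stokes phenomena preserve algebraic relations, is familiar from the Ramis density theorem for linear equations \cite{PS}. The independent variables are either $(u,g)$, or $(u,g)$ together with some couplings. In the second case we work near a potential whose only multiple zero is the origin.

\subsection{The Stirling series}
We begin with a variant of H\"older's theorem on the Gamma function \cite{Ho}.

\begin{lemma}\label{hol}
Let $B_1,\dots,B_m$ be among the series $B_j$, and distinct up to sign. Then the series $G^{(k)}(B_j)$, for $k\ge0$ and $1\le j\le m$, are algebraically independent over $\mathcal R$.
\end{lemma}

\begin{proof}
We first show that the series $Y_{l,k}=G^{(k)}(\kappa_lE)$ are algebraically independent over $\C(E)$ whenever the numbers $\kappa_l\ne0$ are distinct up to sign. Let $P$ be a nonzero relation of least degree in $Y$. Keep only those $\kappa_l$ that occur in $P$, and let $\kappa_1$ have the smallest modulus. Since $G$ is odd, we may assume that every real ratio $\kappa_l/\kappa_1$ with $l\ne1$ exceeds $1$.

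The series $G(\tau)$ is Borel summable off the imaginary axis. By the reflection formula for $\Gamma$, its two lateral sums along the positive imaginary axis differ by $-\ln(1+e^{2\pi i\tau})$. Put $\tau=\kappa_1E$ on this axis. Borel summation respects products and derivatives, so $P$ vanishes on both lateral sums $Y^\pm$, and
\[
Y^+-Y^-=\sum_\mu e^{2\pi i\mu\tau}\,w_\mu .
\]
Here the $w_\mu$ are constant vectors, and $\mu$ runs over the discrete set of positive numbers $n\kappa_l/\kappa_1$ with $n=1,2,\dots$

Suppose that $P$ is invariant under translation along $w_{\mu'}$ for all $\mu'<\mu$. The leading exponential in $P(Y^+)-P(Y^-)=0$ then shows that the derivative of $P$ along $w_\mu$, evaluated at $Y^-$, is exponentially small. This derivative is therefore a relation among the formal series. It has smaller degree than $P$, so it is the zero polynomial. By induction, $P$ is invariant along every $w_\mu$.

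If $\mu=n$ is a large prime, only $l=1$ contributes to $w_n$, since otherwise the numerator of a rational ratio $\kappa_l/\kappa_1>1$ would divide $n$. The components of $w_n$ are then proportional to $(2\pi in)^k$. By Vandermonde's determinant, these vectors span all the directions $Y_{1,k}$ that occur. Hence $P$ does not depend on the $Y_{1,k}$, a contradiction.

Now choose the signs of the $B_j$ so that $\kappa_j=-\kappa_l$ never holds, and let $P$ be a relation over $\mathcal R$. The monomials of $\varepsilon_j=B_j-\kappa_jE$ have degree at least $1$, while $E=u/g$ has degree $0$. Insert
\[
G^{(k)}(B_j)=\sum_{n\geq0}G^{(k+n)}(\kappa_jE)\,\frac{\varepsilon_j^n}{n!}
\]
into $P$, and collect the terms of a given degree and a given power of $\ln u$. Up to a power of $u$, the result is a \emph{finite} polynomial in the $Y_{l,k}$ over $\C[E,E^{-1}]$. By the first part it vanishes identically.

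So $P$ still vanishes if $G$ is replaced by an arbitrary polynomial $f$. This is a polynomial identity in the coefficients of $f$, which may therefore be taken in the fraction field of $\mathcal R$. The $B_j$ are distinct elements of this field. By Hermite interpolation, any finite set of values $f^{(k)}(B_j)$ can be prescribed. Thus $P=0$.
\end{proof}

\subsection{Symmetries}
We regard $\Pi=(\Pi_\delta)_{\delta\in L}$ as a vector in $L^*$. A polynomial map $\varphi$ of $L^*$ is called a \emph{symmetry} if every algebraic differential equation satisfied by $\Pi$ is also satisfied by $\varphi(\Pi)$. Symmetries can be composed. Monodromy transformations are symmetries, by analytic continuation in $u$.

\begin{lemma}\label{shear}
For every $\gamma\in M$ and every polynomial $f$, the following map is a symmetry:
\begin{equation}\label{sh}
\Pi_\delta\longmapsto\Pi_\delta+\ip\delta\gamma\,f(\Pi_\gamma),\qquad\delta\in L .
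\end{equation}
\end{lemma}

\begin{proof}
Insert Lemma \ref{gap} into a differential equation for $\Pi$, and combine the terms whose $B_j$ agree up to sign. For fixed couplings we obtain a polynomial in the $G^{(k)}(B_j)$ over $\mathcal R$. It vanishes identically by Lemma \ref{hol}. We may therefore replace $G(B)$ by $G(B)+f(B)$ and leave the other terms unchanged. The coefficient of $G(B)$ in $\Pi_\delta$ is $\ip\delta\ta$, so this proves the claim for $\gamma=\ta$.

The rest is the usual argument with transvections, as in \cite[\S4.4]{De}. Let $\mathcal A$ be the set of $\gamma$ for which \eqref{sh} is a symmetry for all $f$. It is closed, because the conditions are polynomial in $\gamma$, and it is stable under scalar multiplication. By conjugation it is stable under monodromy. For the same reason it is stable under the maps $\delta\mapsto\delta+c\ip\delta\gamma\gamma$ with $\gamma\in\mathcal A$, which are the symmetries \eqref{sh} with linear $f$.

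Suppose that a subspace $M'$ lies in $\mathcal A$ and that $\gamma\in\mathcal A$ is not orthogonal to it. The images of $M'$ under these maps are dense in $M'+\C\gamma$, so this subspace also lies in $\mathcal A$. Starting from $\C\ta$ and following the chains of Lemma \ref{orbit}, we obtain $M\subset\mathcal A$.
\end{proof}

\subsection{Counting variables}
Let $n$ be the number of independent variables. Let $\K$ be the field of Laurent series in $g$ whose coefficients are meromorphic germs in the other variables at a base point. The gradient $\gamma\mapsto\nabla\Pi_\gamma$ extends to a $\K$-linear map $J:M\otimes\K\to\K^n$.

\begin{lemma}\label{count}
Assume that $J$ is onto.
\begin{itemize}
\item[(i)] Let the forms $\ell_j=\ip{\gamma_j}{\cdot\,}$, $1\le j\le m$, be linearly independent on $M$. If the $\Pi_{\gamma_j}$ are differentially dependent, then two independent $\K$-linear combinations of the $\ell_j$ vanish on $\ker J$.
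\item[(ii)] Let $\beta$ be a tunnelling cycle, and let $B$ and $\Pi_\beta$ be differentially dependent. Then either $\dim M=n$, or $\dim M=n+1$, $\nu\in M$ and $r$ vanishes identically.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take a relation of least degree in the $\Pi_{\gamma_j}$ and their derivatives. Its linearization at $\Pi$ is given by linear differential operators $\Lambda_j$ over $\K$, and by minimality these are not all zero. Applying \eqref{sh} to first order in $f$ gives
\[
\sum_j\ell_j(\gamma)\,\Lambda_j\big[f(\Pi_\gamma)\big]=0,\qquad\gamma\in M .
\]
Let $k$ be the highest order of the $\Lambda_j$, and let $\sigma_j$ be their symbols of order $k$. For $f(t)=(t-c)^k$ the left side is a polynomial in $c$ over $\K$ that vanishes for all complex $c$. We may therefore set $c=\Pi_\gamma$ after differentiating, which leaves
\begin{equation}\label{symb}
\sum_j\ell_j(\gamma)\,\sigma_j(J\gamma)=0 .
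\end{equation}
This identity is polynomial in $\gamma$, so it holds on $M\otimes\K$.

Recombine the $\ell_j$ over $\K$, and the $\sigma_j$ accordingly, so that some $\ell_j$ are independent on $\ker J$ and the others vanish there. Shifting $\gamma$ by elements of $\ker J$ shows that $\sigma_j\circ J=0$ for the first group, and so $\sigma_j=0$. The second group must have at least two members, since a product of two nonzero polynomials cannot vanish.

(ii) The forms $\ip\ta{\cdot\,}$ and $\ip\beta{\cdot\,}$ are independent on $M$, as one sees by evaluating them on $\ta$ and $T\ta$. By (i), both vanish on $\ker J$. So appending the row $\ip\ta{\cdot\,}$ to the matrix $J$ does not raise its rank above $n$. This property is preserved by analytic continuation, and hence it holds with $\ta$ replaced by any cycle in its orbit. Thus $\ker J$ lies in the radical of $M\otimes\K$. By Lemma \ref{orbit}, either $\ker J=0$, or $\nu\in M$ and $\ker J=\K\nu$. In the second case $\partial_g(r/g)=0$.
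\end{proof}

\subsection{A relation in every degree}
We now let all coefficients of $V=\sum_{k=0}^dv_kx^k$ vary, and write $\partial_k=\partial/\partial v_k$. We set $v_k=0$ for $k>d$.

\begin{lemma}\label{wl}
For all $\gamma,\delta\in L$, and to all orders in $g$,
\begin{equation}\label{witt}
g^2\sum_{j,k\ge0}(j-k)\,v_{j+k+2}\;\partial_j\Pi_\gamma\;\partial_k\Pi_\delta=4\pi i\,\ip\delta\gamma .
\end{equation}
\end{lemma}

For classical periods, Poisson brackets given by intersection numbers go back to Varchenko and Givental \cite{VG}. The proof below uses the second Hamiltonian operator of the KdV equation \cite{Ma}, and localizes at crossing points as in derivations of the Goldman bracket \cite{BKN}.

\begin{proof}
Varying \eqref{ric} and multiplying by $R$ gives $\delta s=\frac12R\,\delta Q+\frac g2(R\,\delta s)'$. Hence $g\,\partial_k\Pi_\gamma=\oint_\gamma x^kR\,dx$. Twice the left side of \eqref{witt} is therefore $\oint_\delta\oint_\gamma K(x,y)R(x)R(y)\,dx\,dy$, with
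\[
K=2\sum_{j,k}(j-k)v_{j+k+2}\,x^jy^k=(\partial_x-\partial_y)\frac{Q(x)-Q(y)}{x-y}=(\mathcal L_x+\mathcal L_y)\frac1{x-y}
\]
and $\mathcal L=-\frac{g^2}2\partial^3+2Q\partial+Q'$. This operator satisfies $R\mathcal L\Phi+\Phi\mathcal LR=[R,\Phi]'$, where
\[
[R,\Phi]=2QR\Phi-\frac{g^2}2\big(R\Phi''-R'\Phi'+R''\Phi\big).
\]
By \eqref{R} we have $[R,R]=2$, and so $\mathcal LR=0$.

It suffices to treat closed paths whose projections cross transversally. For $y$ off the projection of $\gamma$, the term $\mathcal L_x$ drops out on integration by parts. With $\Phi(y)=\oint_\gamma R(x)\,dx/(x-y)$, the double integral becomes $\oint_\delta R\,\mathcal L\Phi\,dy=\oint_\delta[R,\Phi]'dy$, taken piecewise between the crossings. At a crossing, the value of $\Phi$ on the left of $\gamma$ exceeds its value on the right by $2\pi iR$. A passage of $\delta$ from left to right thus contributes $4\pi i$ if the two paths are on the same sheet, and $-4\pi i$ otherwise. Exchanging the sheets sends the class $\gamma$ to $-\gamma$. So each kind of crossing contributes $4\pi i\ip\delta\gamma$ in total.
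\end{proof}

Take $\gamma=\alpha$ and $\ip\beta\alpha=1$, and use $B$ in place of $E$ as an independent variable. Then \eqref{witt} takes the Dunne--\"Unsal form
\begin{equation}\label{gDU}
\frac{\partial E}{\partial B}=\frac{g^2}2\sum_{j,k\ge0}(j-k)\,v_{j+k+2}\,\frac{\partial E}{\partial v_j}\,\frac{\partial A}{\partial v_k}.
\end{equation}
As a check, write $2V=x^2W$ and let the barrier end at a zero $x_*$ of $W$. At leading order only $j=0$ contributes, with $\partial E/\partial v_0=1/g$. The right side becomes $-\int_0^{x_*}W'dx/(2\sqrt W)=1$, as it should.

Finally, translations and rescalings of $x$ show that every period is annihilated by
\begin{equation}\label{eul}
\sum_k(k+1)v_{k+1}\partial_k\qquad\text{and}\qquad\sum_k(d-k)v_k\partial_k+d\,u\partial_u+\frac{d+2}2\,g\partial_g .
\end{equation}

\section{Anharmonic oscillators}

In this section we prove the three theorems.

\subsection{Fixed potentials}
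We prove Theorem \ref{T1}. Clearly (b) implies (a). Assume (a), so that $n=2$.

\smallskip
\emph{The map $J$ is onto.} Otherwise the leading terms of its minors, which are Wronskians of classical periods, would vanish. Then $\pi_\gamma=\ell(\gamma)\,\pi_{\ta}$ on $M$ for a linear form $\ell$ with $\ell(\ta)=1$. Since $\pi_{\ta}$ is not constant, $\ell$ vanishes on the radical of $M$. So $\ell=\ip w{\cdot\,}$ for some $w\in M$. Since $\pi_{\ta}$ is holomorphic at $u=0$, we have $\ip w{(T_0-1)\gamma}=0$ for all $\gamma\in M$. The same holds for the real and imaginary parts of $w$. Taking $\gamma$ equal to each of them and using \eqref{pos}, we get $w\perp L_0$. But $\ta\in L_0$, a contradiction. This step did not use (a).

By Lemma \ref{count}, the quotient $\bar M$ of $M$ by its radical has dimension $2$. Moreover, if $d$ is even and $r\ne0$, then $\dim M=2$ and $\nu\notin M$.

\smallskip
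\emph{The degree is $3$, $4$ or $6$.} Let $x_\pm(u)$ be the turning points that merge at the origin. Continue them along a ray from $u=0$ that meets no other critical value. Integration by parts in the action gives Abel's formula
\[
\pi_\alpha(u)=\mathrm{const}\int_0^u\frac{x_+(t)-x_-(t)}{\sqrt{u-t}}\,dt ,
\]
which persists along the ray by analyticity. For large $t$, the two roots are asymptotic to different $d$-th roots of $t/v_d$. Hence $\pi_\alpha$ is asymptotic to a nonzero multiple of $u^{1/2+1/d}$. It follows that $T$ has the eigenvalue $-e^{2\pi i/d}$ on $M$. This eigenvalue is not $1$, so it occurs on $\bar M$, where $T$ acts by a rational $2\times2$ matrix. Thus $e^{2\pi i/d}$ has degree at most $2$ over $\mathbb Q$, and $d\in\{3,4,6\}$.

\smallskip
\emph{A sextic must be even.} For $d=6$ the eigenvalues of $T$ on $M$ are cube roots of unity, so $T^3=1$ on $M$. At large $u$ the turning points approach a regular hexagon, and $T^3$ exchanges opposite vertices. Let $\Omega$ be the set of turning points that represents $\ta$ modulo $2$. It is a nonempty disjoint union of merging pairs. It is also a union of pairs of opposite vertices, and so is each of its images under monodromy.

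The set $\Omega$ cannot contain all six points. In that case $V=h^2$ for a cubic $h$ with simple roots $x_j$, and the three numbers $h'(x_j)$ would agree up to sign. This contradicts $\sum_j1/h'(x_j)=0$. So $\Omega$ or its complement is a single opposite pair, all of whose images are opposite pairs. The sum of its two points is then an algebraic function of $u$ with all branches bounded, hence a constant $2x_0$. This means that $V(2x_0-x)=V(x)$.

\smallskip
\emph{The residue vanishes for $d=4$ and $d=6$.} Suppose that $r\ne0$. Counting dimensions gives the monodromy invariant decompositions
\[
L=M\oplus\C\nu\quad(d=4),\qquad L=L^+\oplus M\oplus\C\nu\quad(d=6).
\]
The coefficient $\chi$ of $\nu$ is then an invariant linear form, and it vanishes on every $(T_c-1)L$. If $\nu\notin L_c$, the forms $\ip{\cdot\,}{\delta_k}$ attached to the basis of $L_c$ are independent. Then $(T_c-1)L=L_c$, and $\chi$ vanishes on $L_c$. Since the $L_c$ span $L$, we must have $\nu\in L_c$ for some finite $c$. But the classical period of a vanishing cycle tends to zero as $u\to c$. So $r=0$, a contradiction.

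Now center the potential, and let $v_k$ denote its coefficients in $y=x-x_0$. For a quartic, $r$ is a nonzero multiple of $v_1$. For an even sextic, it is a nonzero multiple of $v_4^2-4v_2v_6$. This proves (c).

\smallskip
\emph{From {\rm(c)} to {\rm(b)}.} Apply \eqref{witt} in the coordinate $y$, with $\gamma=\ta$ and $\delta=\beta$. If $V$ is even, then $\partial_j\Pi_{\ta}=0$ for odd $j$ because $\ta\in L^-$, so only even $j$ and $k$ contribute. In each case we find that $g^2(\partial_uB\,X\Pi_\beta-XB\,\partial_u\Pi_\beta)$ is a nonzero constant, where
\[
X=v_3\partial_1,\qquad X=2v_4\partial_2,\qquad X=2v_4\partial_2+4v_6\partial_4
\]
for $d=3,4,6$ respectively. The potential is not a pure power of $y$ plus a constant, since it has a nondegenerate critical point. The second operator in \eqref{eul} therefore turns $X$ into a nonzero multiple of $g\partial_g$, up to a multiple of $\partial_u$. For $d=6$ this step uses $v_4^2=4v_2v_6$. Hence
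\[
g^3\big(\partial_uB\,\partial_g\Pi_\beta-\partial_gB\,\partial_u\Pi_\beta\big)
\]
is a nonzero constant. Its leading order in $g$, taken at $u\to0$, shows that the constant is $-\pi_\beta(0)=-S$. Dividing by $\partial_uB$ gives (b). \qed

\subsection{Variable couplings}
We prove Theorem \ref{T2}. Suppose that $I$ is one of the two stated sets. At $v_1=0$ and $v_2=\frac12$, the operators \eqref{eul} express $\partial_1$ and $\partial_2$ through $\partial_u$, $\partial_g$ and $\partial_3,\dots,\partial_{d-1}$. In the even case only even indices occur in \eqref{witt}, and $\partial_2$ is expressed through $\partial_u$, $\partial_g$ and the even couplings. So \eqref{witt}, with $\gamma=\alpha$ and $\delta=\beta$, becomes a differential equation in the given variables. It is nontrivial because its right side is not zero.

For the converse we apply Lemma \ref{count} with $n=|I|+2$, near a small generic value of the couplings. There $\ta=\alpha$. We first determine $M$. The critical values of $\frac12x^2-x^d$ are $0$ and $(\frac12-\frac1d)x^2$ with $x^{d-2}=1/d$. For odd $d$ they are distinct. For even $d$ only the values at $\pm x$ coincide, and any odd coupling splits them at first order.

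So unless the family is even, there are $d-1$ distinct critical values. The monodromy group of the turning points is then transitive and generated by transpositions, hence it is the full symmetric group. Reduction modulo $2$ gives $M=L$. If the family is even, the images of $\alpha$ under the powers of $T$ reduce to $d/2$ disjoint pairs, so $M=L^-$. In both cases $\dim M-n$ is the number of couplings missing from the corresponding full set.

Next we check that $J$ is onto. By \eqref{eul} we may trade $\partial_g$ for $\partial_2$. The leading terms of the rows of $J$ are then the periods of $x^kdx/\sqrt Q$ with $k\in\{0,2\}\cup I$. A form $f\,dx/\sqrt Q$ with $\deg f\le d-1$ is exact only if $f$ is a multiple of $Q'$. Since $Q'$ contains the monomial $x$, our forms are independent on $L$. In the even case they vanish on $L^+$, so they are independent on $L^-$.

By Lemma \ref{count}, a relation requires either that no coupling is missing, or that exactly one is missing, $\nu\in M$ and $r\equiv0$. It remains to exclude the second case. There $d\ge6$ is even, and $d\equiv2\pmod4$ if the family is even. The residue is proportional to the coefficient of $x^{-d/2-1}$ in
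\[
\Big(1-\tfrac12x^{2-d}-\sum_{k\in I}v_kx^{k-d}\Big)^{1/2}.
\]
For $d=6$ this coefficient has a nonzero constant term. For $d\ge8$ and the full set of couplings, it contains the monomial $v_{d/2-1}$. It also contains $v_{d-1}^{d/2+1}$, or $v_{d-2}^{(d+2)/4}$ in the even case. These monomials involve different couplings, so one of them survives the removal of a single coupling. Hence $r\not\equiv0$. \qed

\subsection{Several periods}
We prove Theorem \ref{T3}. As above $M=L$, and the intersection form is nondegenerate. By Section 4.1 the map $J$ is onto, so $\ker J$ has codimension $2$. Suppose that the periods of independent cycles $\gamma_1,\dots,\gamma_{d-2}$ are dependent. By Lemma \ref{count}(i), $\ker J$ is the common kernel of two combinations of the $\ell_j$.

Since $\dim L=d-1$, some nonzero $\delta\in L$ is orthogonal to all the $\gamma_j$. It lies in $\ker J$, that is, $\nabla\Pi_\delta=0$. Applying the symmetry \eqref{sh} with $f(t)=t$ to this equation gives $\ip\delta\gamma\nabla\Pi_\gamma=0$ for all $\gamma\in L$. The cycles with $\ip\delta\gamma\ne0$ span $L$, so $J=0$, a contradiction. \qed

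\section{Conclusions}

The derivation of instanton fluctuations in \cite{GT} rests on a differential equation in the energy and the coupling. We have seen why this equation is exceptional. The Gamma function in the quantization condition forces the relations among the periods to be stable under the canonical transformations \eqref{sh}. With only two variables, a relation between $A$ and $B$ can then survive only if the monodromy orbit of $B$ spans two dimensions. The monodromy at infinity must preserve a plane lattice, and the crystallographic restriction leaves the degrees $3$, $4$ and $6$. For the higher oscillators one can use \eqref{gDU}, and Theorem \ref{T2} shows that none of the couplings it involves can be dropped.

Our results concern algebraic differential equations of finite order. They do not prevent perturbation theory from determining the instanton sector in other ways, for instance through its large order behaviour or through operators that change from one order to the next \cite{BDU}. Also, \eqref{gDU} is a first order equation for $A$, and it needs initial data before it yields fluctuation factors. It would be interesting to extend the classification to rational and periodic potentials.

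\end{document}
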